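\documentclass[11pt]{amsart}

\usepackage[a4paper,hmargin=3.5cm,vmargin=3.5cm]{geometry}
\usepackage{amsfonts,amssymb,amstext}
\usepackage{times}
\usepackage{enumerate}
\usepackage{mathrsfs}

\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Kscr}{\mathscr{K}}
\newcommand{\Mscr}{\mathscr{M}}
\newcommand{\Cbar}{\overline{\mathbb{C}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\s}{\mathbb{S}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}

\numberwithin{equation}{section}

\begin{document}

\thispagestyle{empty}

\vspace*{1cm}
\begin{center}
{\bf\LARGE The Minkowski problem, parallel surfaces, and a short proof of the Alarc\'on--Souam theorem}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace*{1cm}

\begin{quote}
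{\small
\noindent {\bf Abstract}\hspace*{0.1cm} Alarc\'on and Souam classified the surfaces of Gauss curvature $1$ in $\R^3$ whose Gauss map is a harmonic diffeomorphism from a circular domain onto a finitely punctured sphere. We give a short proof of their whole theorem. We start from the weak solution of a Minkowski problem and observe that its outer parallel surface, which is automatically $\Ccal^{1,1}$, has constant mean curvature almost everywhere off the prescribed faces. Linear elliptic theory then gives its regularity. The proof needs neither the smooth solution of the Minkowski problem, nor regularity theory for Monge--Amp\`ere equations, nor approximating surfaces.

\vspace*{0.2cm}

\noindent{\bf Keywords}\hspace*{0.1cm} Constant Gauss curvature, parallel surfaces, convex bodies, area measure, harmonic diffeomorphisms.

\vspace*{0.2cm}

\noindent{\bf Mathematics Subject Classification (2020)}\hspace*{0.1cm} 53C42, 53C45, 52A15, 53A10.
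}
\end{quote}

\section{Introduction}\label{sec:intro}

Let $p_1,\ldots,p_m$ be distinct points of the unit sphere $\s^2\subset\R^3$. By a \emph{circular domain} we mean a domain of the Riemann sphere $\Cbar$ whose boundary components are all circles of positive radius.

Alarc\'on and Souam \cite{AS0} proved that, if $m\geq2$, some circular domain admits a harmonic diffeomorphism onto $\s^2-\{p_1,\ldots,p_m\}$. A classical source of harmonic maps into $\s^2$ is provided by surfaces of Gauss curvature $K=1$ in $\R^3$, called \emph{$K$-surfaces}. The second fundamental form of such a surface defines its \emph{extrinsic conformal structure}, and the Gauss map is harmonic for that structure \cite{GM}. This leads to a question:
\begin{enumerate}
\item[\sf (Q)] \emph{When is a harmonic diffeomorphism from a circular domain onto $\s^2-\{p_1,\ldots,p_m\}$ furnished by the Gauss map of a $K$-surface, and what are these surfaces?}
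\end{enumerate}

The same authors answered it in \cite[Theorem 1.1]{AS}. The purpose of this paper is to give a simpler proof of their result, which we now state. As in \cite{AS}, Gauss maps are given by the outer normal, and a convex body is called \emph{smooth} if exactly one supporting plane passes through each boundary point; equivalently, if its boundary is $\Ccal^1$.

\begin{theorem}[Alarc\'on--Souam]\label{th:main}
For distinct points $p_1,\ldots,p_m\in\s^2$, $m\geq1$, conditions {\sf (i)} and {\sf (ii)} are equivalent.
\begin{enumerate}[\sf (i)]
\item Some $K$-surface $S$ has a circular domain $U\subset\Cbar$ as its extrinsic conformal structure and a harmonic diffeomorphism $U\to\s^2-\{p_1,\ldots,p_m\}$ as its Gauss map.
\item $\sum_{j=1}^m a_jp_j=0$ for some positive numbers $a_1,\ldots,a_m$.
\end{enumerate}

Let $S$ be any surface as in {\sf (i)}, and let $\gamma_j$ be the component of $\overline S-S$ which the Gauss map associates with $p_j$. Then
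\begin{enumerate}[\sf (I)]
\item each $\gamma_j$ is a Jordan curve, lying in an affine plane $\Pi_j\perp p_j$, and
\item if $D_j\subset\Pi_j$ is the open disc enclosed by $\gamma_j$, then $S\cup\overline D_1\cup\cdots\cup\overline D_m$ is the boundary of a smooth convex body.
\end{enumerate}
Finally, for each $(a_1,\ldots,a_m)$ as in {\sf (ii)} there is, up to translations, exactly one surface $S$ as in {\sf (i)} with ${\rm Area}(D_j)=a_j$ for all $j$.
\end{theorem}

The body in {\sf (II)} has area measure
\begin{equation}\label{eq:mu}
\sigma+\sum_{j=1}^m a_j\delta_{p_j},
\end{equation}
where $\sigma$ is the area on $\s^2$ and $\delta_{p}$ is the unit mass at $p$. A convex body with this area measure exists by Minkowski's theorem for measures (Theorem \ref{th:minkowski} below). As is stressed in \cite{AS}, that theorem says nothing about regularity, and this is where the difficulty lies.

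In \cite{AS} the difficulty is overcome by approximation, a method taken up again in \cite{AS2}. One smooths the measure \eqref{eq:mu} and applies the theorem of Nirenberg and Pogorelov \cite{N,P}. One then bounds the resulting bodies from inside and outside, and identifies the pieces of a limit body by compactness of constant mean curvature surfaces. The converse rests on a separate study of each end, through its Legendre transform and its level curves.

A second route goes through the theory of Alexandrov solutions of the Monge--Amp\`ere equation. In dimension two, such solutions with smooth positive right-hand side are strictly convex, and strictly convex solutions are smooth; see \cite[Sect.~6]{NS} for the statements. For the equation $\det\nabla^2u=1$ on a punctured plane, first treated in \cite{GMM}, this is the point of view of Jin and Xiong \cite{JX}. Both routes depend on a priori estimates for a fully nonlinear equation.

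Our argument needs no such estimate. Let $\Kscr$ be any convex body. The surface $\Mscr$ at outer distance $1$ from $\Kscr$ is $\Ccal^{1,1}$, so it has principal curvatures $k_1,k_2$ almost everywhere. Its Gauss map has Jacobian $k_1k_2$, and its projection onto $\partial\Kscr$ has Jacobian $(1-k_1)(1-k_2)$. Where the area measure of $\Kscr$ is $\sigma$, the two Jacobians turn out to agree, which means that
\[
k_1+k_2=1.
\]
For a $\Ccal^{1,1}$ graph this can be read as a \emph{linear} elliptic equation with Lipschitz coefficients, so the corresponding part of $\Mscr$ is $\Ccal^\infty$. The maximum principle for subharmonic functions gives $k_1k_2>0$, and this allows us to return from $\Mscr$ to $\partial\Kscr$. All this is done in Sect.~\ref{sec:regularity}.

In Sect.~\ref{sec:convexity} we obtain the global convexity of $S$ by differentiating a height function along a great circle, and we read its conformal type off $\Mscr$. Existence and uniqueness then take a few lines (Sect.~\ref{sec:existence}). Sect.~\ref{sec:application} records an application to a Hessian equation.

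Several ingredients are borrowed. The passage between constant Gauss and mean curvature for smooth parallel surfaces is due to Bonnet, and it is applied in \cite{AS} to the approximating surfaces. Studying a nonsmooth set through the curvatures of its parallel surfaces is standard in the theory of curvature measures \cite{F1,Z}. Claim \ref{cla:positive} is an elementary instance of the constant rank principle \cite{CF}. Claim \ref{cla:hull} and formula \eqref{eq:measure} are spherical counterparts of the extension of locally convex solutions across punctures in \cite[Sect.~2.1]{JX}. Once the body is known, we deduce the equilibrium condition and uniqueness as in \cite{AS}. Finally, the statement of Proposition \ref{pro:regularity}-{\sf (a)} is a special case of the Monge--Amp\`ere regularity just mentioned. What is new, to our knowledge, is its direct proof and the resulting route to Theorem \ref{th:main}.

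\section{Preliminaries}\label{sec:prelim}

We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the scalar product and norm of $\R^3$, and $|E|=\Hcal^2(E)$ for the area (two-dimensional Hausdorff measure) of $E\subset\R^3$. This section collects the classical facts that we use.

\subsection{Constant curvature surfaces}\label{sub:curvature}

The outer normal $N$ of an immersion $X$ with $K=1$ is the one for which $II_X=\langle dX,dN\rangle$ is positive definite. It is always a harmonic map for the conformal structure of $II_X$ \cite{GM}, so the word ``harmonic'' in {\sf (i)} requires no verification.

If $N$ is a diffeomorphism onto an open set $\Omega\subset\s^2$, we use it as parameter. We then get a $\Ccal^\infty$ map $X:\Omega\to\R^3$ such that, for every $p\in\Omega$,
\begin{equation}\label{eq:normalized}
dX_p \text{ is a positive definite symmetric endomorphism of $p^\perp$, }\ \det dX_p=1.
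\end{equation}
Conversely, a $\Ccal^\infty$ map satisfying \eqref{eq:normalized} is an immersion with $K=1$ and outer normal $N(p)=p$. We call it a \emph{normalized $K$-immersion}.

On a $\Ccal^\infty$ surface of constant mean curvature, with principal curvatures $k_1,k_2$ and Laplace--Beltrami operator $\Delta$, one has
\begin{equation}\label{eq:hopf}
\Delta\log|k_1-k_2|=2k_1k_2\quad\text{away from the umbilics.}
\end{equation}
Indeed, write the metric locally as $\lambda|dz|^2$. Then $\lambda|k_1-k_2|$ is the modulus of a holomorphic function \cite[Part II, Ch.~VI]{H}, and $\Delta\log\lambda=-2k_1k_2$ by the Gauss equation.

\subsection{The Minkowski problem}\label{sub:minkowski}

Let $\Kscr\subset\R^3$ be a \emph{convex body}, that is, a compact convex set with nonempty interior. It is determined by its support function $h(p)=\max_{x\in\Kscr}\langle x,p\rangle$, which is Lipschitz on $\s^2$. For $p\in\s^2$ and $x\in\partial\Kscr$ put
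\[
F(p)=\{x\in\Kscr\mid\langle x,p\rangle=h(p)\},\qquad G(x)=\{p\in\s^2\mid x\in F(p)\}.
\]
The \emph{faces} $F(p)$ are nonempty compact convex sets, and their union is $\partial\Kscr$. The set $G(x)$ of outer normals at $x$ contains no antipodal pair, and it contains the shorter great arc joining any two of its points.

Set $F(E)=\bigcup_{p\in E}F(p)$. The \emph{area measure} of $\Kscr$ is the finite Borel measure on $\s^2$ given by $\mu_\Kscr(E)=|F(E)|$; see \cite[Sect.~4.2]{Sc}.

\begin{theorem}[Minkowski, Alexandrov, Fenchel--Jessen; see {\cite[Sect.~8.1, 8.2]{Sc}}]\label{th:minkowski}
A finite Borel measure $\mu\geq0$ on $\s^2$ is the area measure of a convex body if and only if $\int_{\s^2}p\,d\mu(p)=0$ and $\mu$ is not concentrated on a great circle. The measure determines the body up to translations.
\end{theorem}

This theorem, which is also used in \cite{AS}, is proved with polytopes and the Brunn--Minkowski inequality. No differential equation is involved.

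\subsection{The outer parallel surface}\label{sub:parallel}

Let $\xi(y)$ be the point of $\Kscr$ nearest to $y\in\R^3$. The map $\xi$ is $1$-Lipschitz, and outside $\Kscr$ the distance to $\Kscr$ has gradient $(y-\xi(y))/\|y-\xi(y)\|$; see \cite[Sect.~1.2]{Sc} and \cite[Theorem 4.8]{F1}. Hence
\[
\Mscr=\{y\in\R^3\mid{\rm dist}(y,\Kscr)=1\}=\{x+p\mid p\in\s^2,\ x\in F(p)\}
\]
is a closed convex surface of class $\Ccal^{1,1}$, with outer normal $\nu(y)=y-\xi(y)$. From now on we restrict $\xi$ to $\Mscr$. The Lipschitz maps $\nu:\Mscr\to\s^2$ and $\xi:\Mscr\to\partial\Kscr$ are onto, and their fibers
\begin{equation}\label{eq:fibers}
\nu^{-1}(p)=F(p)+p,\qquad \xi^{-1}(x)=x+G(x)
\end{equation}
are connected.

By Rademacher's theorem, at almost every point of $\Mscr$ the shape operator $d\nu$ exists and is symmetric. Let $k_1,k_2$ be its eigenvalues. Since $\xi(y)\in F(\nu(y))$, we have $\langle\xi(y)-\xi(y'),\nu(y)-\nu(y')\rangle\geq0$ for all $y,y'\in\Mscr$. Dividing by $\|y-y'\|^2$ and letting $y'\to y$ in a principal direction gives $(1-k_i)k_i\geq0$. Thus $0\leq k_i\leq1$, and the absolute Jacobians of $\nu$ and $\xi$ are
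\begin{equation}\label{eq:jacobians}
J_\nu=k_1k_2,\qquad J_\xi=(1-k_1)(1-k_2).
\end{equation}
The area formula \cite[Theorem 3.2.3]{F2}, applied in charts, says that
\begin{equation}\label{eq:area}
\int_AJ_f\,d\Hcal^2=\int_{\R^3}\#\big(A\cap f^{-1}(z)\big)\,d\Hcal^2(z)
\end{equation}
for every Lipschitz map $f:\Mscr\to\R^3$ and every Borel set $A\subset\Mscr$.

\subsection{Linear equations and conformal maps}\label{sub:linear}

We use Schauder's interior regularity theorem in the following form.

\begin{theorem}[{\cite[Theorem 9.19]{GT}}]\label{th:schauder}
Let $(b_{ij})$ be a positive definite symmetric matrix of locally $\Ccal^{k,\alpha}$ functions on an open subset of $\R^2$, where $k\geq0$ and $0<\alpha<1$. If $u$ is locally $\Ccal^{1,1}$ and $\sum b_{ij}u_{ij}=1$ almost everywhere, then $u$ is locally $\Ccal^{k+2,\alpha}$.
\end{theorem}

Every H\"older continuous metric on a surface admits $\Ccal^1$ isothermal coordinates \cite{Ch}. The induced metric of $\Mscr$ is Lipschitz, so $\Mscr$ is a compact Riemann surface of genus zero, and we may identify it conformally with $\Cbar$. We shall apply to its subdomains the following theorem.

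\begin{theorem}[Koebe; see {\cite[Sect.~15.7]{Co}}]\label{th:koebe}
A domain $M\subset\Cbar$ whose complement has $m$ components, $1\leq m<\infty$, is conformally equivalent to a circular domain if and only if none of these components is a point.
\end{theorem}

The ``only if'' part is elementary. A biholomorphism $f:M\to U$, being injective, extends meromorphically across any puncture $y$ of $M$, and then $f(y)$ is an isolated boundary point of $U$.

\section{Regularity}\label{sec:regularity}

In this section we prove the result on which both implications of Theorem \ref{th:main} rest.

\begin{proposition}\label{pro:regularity}
Let $\Kscr$ be a convex body and let $\Omega\subset\s^2$ be an open set such that $\mu_\Kscr(E)=|E|$ for every Borel set $E\subset\Omega$. Then
\begin{enumerate}[\sf (a)]
\item there is a normalized $K$-immersion $X:\Omega\to\R^3$ with $F(p)=\{X(p)\}$ for all $p\in\Omega$, and
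\item $(\Omega,II_X)$ is conformally equivalent to the open subset $M=\nu^{-1}(\Omega)$ of $\Mscr$.
\end{enumerate}
\end{proposition}

We divide the proof into three claims.

\begin{claim}\label{cla:ae}
$k_1+k_2=1$ almost everywhere on $M$.
\end{claim}
\begin{proof}
Let $f$ be $\nu$ or $\xi$. For $A=\Mscr$ the left side of \eqref{eq:area} is finite, so $\Hcal^2$-almost every fiber of $f$ is finite. The fibers are connected, so almost every fiber has at most one point. This has two consequences. First,
\begin{equation}\label{eq:images}
\int_AJ_\nu\,d\Hcal^2=|\nu(A)|,\qquad\int_AJ_\xi\,d\Hcal^2=|\xi(A)|
\end{equation}
for every Borel set $A\subset\Mscr$. Second, by \eqref{eq:fibers}, there is a Borel set $Z\subset\Omega$ with $|Z|=0$ such that $F(p)$ is a point for all $p\in\Omega-Z$. By hypothesis, $|F(Z)|=|Z|=0$.

Let $A\subset M$ be compact. For $y\in A$ the face $F(\nu(y))$ contains $\xi(y)$, and it contains nothing else unless $\nu(y)\in Z$. Hence
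\[
\xi(A)\subset F(\nu(A))\subset\xi(A)\cup F(Z),
\]
and so $|\xi(A)|=|F(\nu(A))|=|\nu(A)|$, again by hypothesis. Since $A$ is arbitrary, \eqref{eq:images} gives $J_\xi=J_\nu$ almost everywhere on $M$. By \eqref{eq:jacobians}, this is the claim.
\end{proof}

\begin{claim}\label{cla:smooth}
$M$ is a $\Ccal^\infty$ surface, on which $k_1+k_2=1$ and $k_1,k_2\geq0$ everywhere.
\end{claim}
\begin{proof}
Locally $M$ is the graph of a convex $\Ccal^{1,1}$ function $u$, and Claim \ref{cla:ae} says that
\[
\sum_{i,j=1}^2b_{ij}u_{ij}=1\quad\text{a.e.,}\qquad\text{where}\quad b_{ij}=\frac{(1+\|\nabla u\|^2)\delta_{ij}-u_iu_j}{(1+\|\nabla u\|^2)^{3/2}}.
\]
The matrix $(b_{ij})$ is positive definite and Lipschitz, so $u\in\Ccal^{2,\alpha}$ by Theorem \ref{th:schauder}. Whenever $u\in\Ccal^{k+1,\alpha}$ we have $b_{ij}\in\Ccal^{k,\alpha}$, and the same theorem gives $u\in\Ccal^{k+2,\alpha}$. Thus $u\in\Ccal^\infty$. The relations satisfied by $k_1,k_2$ almost everywhere now hold everywhere by continuity.
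\end{proof}

\begin{claim}\label{cla:positive}
$k_1k_2>0$ on $M$, and $\nu:M\to\Omega$ is a diffeomorphism.
\end{claim}
\begin{proof}
Let $M_0\subset M$ be the zero set of $k_1k_2$, and let $M_+=M-M_0$. Near a point of $M_0$ the function
\[
\log|k_1-k_2|=\tfrac12\log(1-4k_1k_2)
\]
is well defined, nonpositive, and subharmonic by \eqref{eq:hopf}. It vanishes at that point, hence on a neighborhood of it by the maximum principle. So $M_0$ is open and $M_+$ is closed in $M$.

The map $\nu:M\to\Omega$ is onto, and it is proper because $\Mscr$ is compact and $M=\nu^{-1}(\Omega)$. Therefore $\nu(M_+)$ is closed in $\Omega$. It is also dense, since $|\nu(M_0)|=0$ by \eqref{eq:images}. Thus every fiber $\nu^{-1}(p)$, $p\in\Omega$, contains a point of $M_+$. At such a point $\nu$ is a local diffeomorphism, so the point is isolated in the fiber. The fiber is connected, hence it reduces to that point. It follows that $M=M_+$ and that $\nu:M\to\Omega$ is a bijective local diffeomorphism.
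\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:regularity}]
Define $X(p)=\nu^{-1}(p)-p$ for $p\in\Omega$. This map is $\Ccal^\infty$, and $F(p)=\{X(p)\}$ by \eqref{eq:fibers}. Its differential $(d\nu)^{-1}-{\rm I}$ is a symmetric endomorphism of $p^\perp$ with eigenvalues
\[
\frac1{k_1}-1=\frac{k_2}{k_1},\qquad\frac1{k_2}-1=\frac{k_1}{k_2}.
\]
So \eqref{eq:normalized} holds, which proves {\sf (a)}. Since $X\circ\nu=\xi$ and $(1-k_i)k_i=k_1k_2$ for $i=1,2$, the form $\nu^*II_X=\langle d\xi,d\nu\rangle$ is $k_1k_2$ times the induced metric of $M$. This proves {\sf (b)}.
\end{proof}

\section{Convexity and the equilibrium condition}\label{sec:convexity}

From now on $\Omega=\s^2-\{p_1,\ldots,p_m\}$. In this section $X:\Omega\to\R^3$ is an arbitrary normalized $K$-immersion and $S=X(\Omega)$. Every surface as in {\sf (i)} is of this form, but for the moment we assume nothing about the conformal type.

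\begin{claim}\label{cla:hull}
The closed convex hull $\Kscr$ of $S$ is a convex body, and its faces satisfy $F(q)=\{X(q)\}$ for all $q\in\Omega$.
\end{claim}
\begin{proof}
Fix $q\in\Omega$. For all but finitely many unit vectors $v\perp q$, the arc $c(t)=(\cos t)q+(\sin t)v$, $0\leq t<\pi$, lies in $\Omega$. Along such an arc $q=(\cos t)c-(\sin t)c'$, so \eqref{eq:normalized} gives
\[
\frac{d}{dt}\langle X(c(t)),q\rangle=-\sin t\,\langle dX(c'),c'\rangle\leq0.
\]
The union of these arcs is dense in $\Omega$. Therefore
\begin{equation}\label{eq:support}
\langle X(p),q\rangle\leq\langle X(q),q\rangle\quad\text{for all }p,q\in\Omega.
\end{equation}
Choose an orthonormal basis $e_1,e_2,e_3$ with all $\pm e_i\in\Omega$. Taking $q=\pm e_i$ in \eqref{eq:support} shows that $S$ is bounded. Since $S$ lies in no plane, $\Kscr$ is a convex body, and \eqref{eq:support} says that $X(q)\in F(q)$ for all $q\in\Omega$.

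Now let $x\in F(q)$. The function $p\mapsto\langle X(p)-x,p\rangle$ is nonnegative on $\Omega$ and vanishes at $q$. Hence its differential at $q$, which is $v\mapsto\langle X(q)-x,v\rangle$, vanishes too. So $X(q)-x$ is orthogonal both to $q$ and to $q^\perp$, that is, $x=X(q)$.
\end{proof}

\begin{claim}\label{cla:C1}
$\Kscr$ is smooth, $X$ is an embedding, and $\partial\Kscr$ is the disjoint union of $S$, $F(p_1),\ldots,F(p_m)$.
\end{claim}
\begin{proof}
Suppose that $G(x)$ has two points for some $x\in\partial\Kscr$. Then it contains an arc, and hence an arc lying in $\Omega$. By Claim \ref{cla:hull} the immersion $X$ is constantly equal to $x$ on this arc, which is absurd. So $\Kscr$ is smooth, and faces with different normals are disjoint. This gives the decomposition of $\partial\Kscr$. The Gauss map of the $\Ccal^1$ surface $\partial\Kscr$ restricts on $S$ to a continuous inverse of $X$.
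\end{proof}

Since $X$ is injective and $\det dX=1$, we have $|F(E)|=|X(E)|=|E|$ for every Borel set $E\subset\Omega$. In other words,
\begin{equation}\label{eq:measure}
\mu_\Kscr=\sigma+\sum_{j=1}^ma_j\delta_{p_j},\qquad\text{where}\quad a_j=|F(p_j)|\geq0.
\end{equation}
As $\int p\,d\mu_\Kscr=0=\int p\,d\sigma$, we obtain the equilibrium condition
\begin{equation}\label{eq:equilibrium}
\sum_{j=1}^ma_jp_j=0.
\end{equation}

\begin{claim}\label{cla:conformal}
The extrinsic conformal structure of $S$ is a circular domain if and only if $a_j>0$ for all $j$.
\end{claim}
\begin{proof}
By \eqref{eq:measure}, Proposition \ref{pro:regularity} applies to $\Kscr$ and $\Omega$, and by Claim \ref{cla:hull} the immersion it provides is $X$. So the extrinsic conformal structure of $S$ is that of the domain $M=\nu^{-1}(\Omega)$ in $\Mscr\cong\Cbar$. The components of $\Mscr-M$ are the $m$ disjoint compact convex sets $\nu^{-1}(p_j)=F(p_j)+p_j$.

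If $a_j>0$, then $F(p_j)$ is not a point. If $a_j=0$, then Proposition \ref{pro:regularity} applies to the larger open set $\Omega\cup\{p_j\}$, so $F(p_j)$ is a point. The claim follows from Theorem \ref{th:koebe}.
\end{proof}

\begin{claim}\label{cla:discs}
If $a_j>0$ for all $j$, then {\sf (I)} and {\sf (II)} hold, with $\overline D_j=F(p_j)$ and ${\rm Area}(D_j)=a_j$.
\end{claim}
\begin{proof}
The face $F(p_j)$ is a compact convex set of area $a_j>0$ in a plane $\Pi_j\perp p_j$. So it is the closure of an open convex disc $D_j\subset\Pi_j$ of the same area, bounded by a Jordan curve $\gamma_j$.

Near any $x\in F(p_j)$, the $\Ccal^1$ surface $\partial\Kscr$ is a graph over a neighborhood of $x$ in its tangent plane $\Pi_j$. If this neighborhood is small, then by Claim \ref{cla:C1} the points of the graph which belong to $S$ are exactly those lying over $\Pi_j-F(p_j)$. Hence $x\in\overline S$ if and only if $x\in\gamma_j$. The components of $\overline S-S$ are therefore $\gamma_1,\ldots,\gamma_m$. The Gauss map of $\partial\Kscr$ is continuous and equals $p_j$ on $\gamma_j$, so $\gamma_j$ is the component associated with $p_j$. This proves {\sf (I)}, and {\sf (II)} is Claim \ref{cla:C1}.
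\end{proof}

If $S$ satisfies {\sf (i)}, then all the $a_j$ are positive by Claim \ref{cla:conformal}. Thus \eqref{eq:equilibrium} gives {\sf (ii)}, and Claim \ref{cla:discs} gives {\sf (I)} and {\sf (II)}.

\section{Existence and uniqueness}\label{sec:existence}

Let $a_1,\ldots,a_m$ be as in {\sf (ii)}. By Theorem \ref{th:minkowski} there is a convex body $\Kscr$ with area measure \eqref{eq:mu}. Proposition \ref{pro:regularity} gives a normalized $K$-immersion $X:\Omega\to\R^3$ with $F(p)=\{X(p)\}$ for all $p\in\Omega$. Put $S=X(\Omega)$.

The support functions of $\Kscr$ and of the closed convex hull of $S$ both equal $\langle X(p),p\rangle$ on the dense set $\Omega$, so the two bodies coincide. Hence Sect.~\ref{sec:convexity} applies to $\Kscr$, and the numbers in \eqref{eq:measure} are the given $a_j$. By Claim \ref{cla:conformal}, the extrinsic conformal structure of $S$ is a circular domain. The Gauss map $X^{-1}:S\to\Omega$ is a diffeomorphism, and it is harmonic (Sect.~\ref{sub:curvature}). So $S$ satisfies {\sf (i)}, and ${\rm Area}(D_j)=a_j$ by Claim \ref{cla:discs}.

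Let $S'$ be another surface satisfying {\sf (i)} whose discs have the same areas. By Sect.~\ref{sec:convexity}, its closed convex hull $\Kscr'$ also has area measure \eqref{eq:mu}. Theorem \ref{th:minkowski} gives $\Kscr'=\Kscr+v$ for some $v\in\R^3$. By Claim \ref{cla:hull}, each of the two surfaces is the union of the faces of its hull with normal in $\Omega$. Therefore $S'=S+v$, and Theorem \ref{th:main} is proved. \qed

\section{An application}\label{sec:application}

Consider on $\Omega=\s^2-\{p_1,\ldots,p_m\}$ the Hessian equation
\begin{equation}\label{eq:hessian}
\det(\nabla^2u+u\,{\rm I})=1,\qquad\nabla^2u+u\,{\rm I}>0.
\end{equation}
The inequality only selects one of the two solutions $\pm u$. The solutions with no removable singularity are described in \cite[Corollary 5.3]{AS}, with the help of results from \cite{GHM}. Since we obtained \eqref{eq:measure} with no hypothesis on the conformal type, we can treat all solutions directly.

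\begin{corollary}
Modulo restrictions of linear functions, the $\Ccal^\infty$ solutions of \eqref{eq:hessian} correspond bijectively to the tuples $(a_1,\ldots,a_m)\in[0,\infty)^m$ with $\sum_ja_jp_j=0$. Every solution has a Lipschitz extension to $\s^2$. The extension is $\Ccal^\infty$ near $p_j$ if $a_j=0$, and it is not differentiable at $p_j$ if $a_j>0$.
\end{corollary}
\begin{proof}
The formulas $X(p)=\nabla u(p)+u(p)p$ and $u(p)=\langle X(p),p\rangle$ match solutions of \eqref{eq:hessian} with normalized $K$-immersions of $\Omega$, because $dX=\nabla^2u+u\,{\rm I}$. Adding a linear function to $u$ amounts to translating $X$. By Claim \ref{cla:hull}, formula \eqref{eq:measure} and Proposition \ref{pro:regularity}, the solutions are thus the restrictions to $\Omega$ of the support functions of the convex bodies with area measure of the form \eqref{eq:mu}, with all $a_j\geq0$. Theorem \ref{th:minkowski} now gives the bijection.

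If $a_j=0$, Proposition \ref{pro:regularity} on $\Omega\cup\{p_j\}$ shows that the support function is $\Ccal^\infty$ near $p_j$. If $a_j>0$, the face $F(p_j)$ is not a point, so the support function is not differentiable at $p_j$ \cite[Corollary 1.7.3]{Sc}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS0} A. Alarc\'on and R. Souam, {\em Harmonic diffeomorphisms between domains in the Euclidean $2$-sphere.} Comment. Math. Helv. {\bf 89} (2014), 255--271.

\bibitem{AS} A. Alarc\'on and R. Souam, {\em The Minkowski problem, new constant curvature surfaces in $\R^3$, and some applications.} J. Reine Angew. Math. {\bf 710} (2016), 1--19. Numbering as in arXiv:1204.4687.

\bibitem{AS2} A. Alarc\'on and R. Souam, {\em Capillary surfaces inside polyhedral regions.} arXiv:1401.6935.

\bibitem{CF} L.A. Caffarelli and A. Friedman, {\em Convexity of solutions of semilinear elliptic equations.} Duke Math. J. {\bf 52} (1985), 431--456.

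\bibitem{Ch} S.S. Chern, {\em An elementary proof of the existence of isothermal parameters on a surface.} Proc. Amer. Math. Soc. {\bf 6} (1955), 771--782.

\bibitem{Co} J.B. Conway, {\em Functions of one complex variable II.} Graduate Texts in Mathematics, 159. Springer, New York, 1995.

\bibitem{F1} H. Federer, {\em Curvature measures.} Trans. Amer. Math. Soc. {\bf 93} (1959), 418--491.

\bibitem{F2} H. Federer, {\em Geometric measure theory.} Springer, New York, 1969.

\bibitem{GHM} J.A. G\'alvez, L. Hauswirth, and P. Mira, {\em Surfaces of constant curvature in $\R^3$ with isolated singularities.} arXiv:1007.2523.

\bibitem{GM} J.A. G\'alvez and A. Mart\'inez, {\em The Gauss map and second fundamental form of surfaces in $\R^3$.} Geom. Dedicata {\bf 81} (2000), 181--192.

\bibitem{GMM} J.A. G\'alvez, A. Mart\'inez, and P. Mira, {\em The space of solutions to the Hessian one equation in the finitely punctured plane.} J. Math. Pures Appl. (9) {\bf 84} (2005), 1744--1757.

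\bibitem{GT} D. Gilbarg and N.S. Trudinger, {\em Elliptic partial differential equations of second order.} Classics in Mathematics. Springer, Berlin, 2001.

\bibitem{H} H. Hopf, {\em Differential geometry in the large.} Lecture Notes in Mathematics, 1000. Springer, Berlin, 1983.

\bibitem{JX} T. Jin and J. Xiong, {\em Solutions of some Monge--Amp\`ere equations with isolated and line singularities.} arXiv:1212.4206.

\bibitem{NS} X. Nie and A. Seppi, {\em Regular domains and surfaces of constant Gaussian curvature in three-dimensional affine space.} arXiv:1903.08139.

\bibitem{N} L. Nirenberg, {\em The Weyl and Minkowski problems in differential geometry in the large.} Comm. Pure Appl. Math. {\bf 6} (1953), 337--394.

\bibitem{P} A.V. Pogorelov, {\em Regularity of a convex surface with given Gaussian curvature.} Mat. Sbornik N.S. {\bf 31(73)} (1952), 88--103.

\bibitem{Sc} R. Schneider, {\em Convex bodies: the Brunn--Minkowski theory.} Second expanded edition. Cambridge University Press, Cambridge, 2014.

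\bibitem{Z} M. Z\"ahle, {\em Integral and current representation of Federer's curvature measures.} Arch. Math. (Basel) {\bf 46} (1986), 557--567.

\end{thebibliography}
\end{document}
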